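\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\n}{\underline{n}}
\newcommand{\Ver}{\operatorname{Ver}}

\title[Rotation invariance of L\'evy excursions]{A short proof of the rotation
invariance of L\'evy excursions via first and last visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a L\'evy process without negative jumps which does not drift to
$+\infty$. Cut an excursion of $X$ above its past infimum at its highest point,
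and reverse each piece in space and time. D\'avila Felipe and Lambert proved
that this operation preserves the It\^o measure, and deduced that certain
branching processes look the same from their extinction time as from their
origin. We give a short proof of their theorem with no extra assumption. It
consists of two exact computations on the part of the path that lies between
the first and the last visit to a level before an exponential time. It uses
neither Laplace inversion, nor bridges, nor a decomposition theorem at the
supremum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectrally positive L\'evy process (SPLP) can be read as the exploration of a
random forest, with one excursion above the past infimum for each tree
\cite{LGLJ98,Lam10}. When the excursion is the contour of the tree, its local
time at level $r$ is the size of the population at time $r$, and its height is
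the extinction time. A symmetry of the excursion which exchanges top and bottom
therefore gives a time reversal of the population.

Let $X=(X_t,t\geq0)$ be a SPLP started at $0$, with law $P$, and write
$I_t\coloneqq\inf_{[0,t]}X$. We assume only that $X$ is not a subordinator.
Among the processes which do not drift to $+\infty$, called \emph{(sub)critical},
this leaves out just $X\equiv0$, which has no excursions. Let $\n$ be the It\^o
measure of the excursions of $X-I$ away from $0$, for the local time $-I$. The
generic excursion is denoted by $\varepsilon$ and its lifetime by $V$. In the
(sub)critical case $V$ is finite $\n$-a.e.

When $V<\infty$, let $\gamma\in[0,V)$ be the first time at which $\varepsilon$
attains its supremum. It exists because there are no negative jumps. Turning the
graph of each of the pre-$\gamma$ and post-$\gamma$ paths through a half turn,
an operation called \emph{rotation}, produces the path $\chi(\varepsilon)$ of
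lifetime $V$ given by
\begin{equation}\label{eq:chi}
\chi(\varepsilon)_s\coloneqq
\begin{cases}
\varepsilon_\gamma-\varepsilon_{(\gamma-s)-},& 0\leq s<\gamma,\\
\varepsilon_\gamma-\varepsilon_{(V+\gamma-s)-},& \gamma\leq s<V.
\end{cases}
\end{equation}
This is the map of \cite{DFL18}, with the value at the junction time $\gamma$
fixed by right-continuity. In the finite variation case it exchanges the initial
jump $\varepsilon_0$ with the jump at $\gamma$.

\begin{theo}\label{th:main}
For any non-negative measurable functional $F$,
\[
\n(F;\,V<\infty)=\n(F\circ\chi;\,V<\infty).
\]
In particular, if $X$ is (sub)critical, then $\n(F)=\n(F\circ\chi)$.
\end{theo}

The (sub)critical statement is the main theorem of D\'avila Felipe and Lambert
\cite{DFL18}. For Brownian motion it can be read from the decomposition of
Williams \cite{Wil74}. The proof in \cite{DFL18} (we refer to the arXiv version)
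treats the two pieces separately. For each of them, duality and excursion theory
yield identities between Laplace transforms, which are inverted with the help of
continuity lemmas. The two results are then joined through the conditional
independence of the pieces given the height, imported from
\cite{Mil73,GP80,Cha96,Duq03} with a distinction between finite and infinite
variation.

The idea of using a cyclic shift instead comes from the introduction of
\cite{DFL18}. It is observed there that, by a result of Miermont \cite{Mie01},
an excursion of given length shifted at a uniform time is a bridge, and that
bridges are invariant under rotation. This gives the invariance of each piece
when $X$ has infinite variation and bicontinuous marginal densities. The
relation between bridges and excursions goes back to Vervaat \cite{Ver79}. It
was proved by excursion theory in \cite{Bia86,Cha97} and extended further in
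\cite{UB14}. Fourati \cite{Fou05} gave a general form of it for L\'evy processes
in terms of bridges of random length, and Lupu \cite{Lup13} gave one for the
loop measures of diffusions. Our Lemma~\ref{lem:vervaat} is an identity of this
family, for which we give a direct proof.

What we add is an elementary substitute for the bridge, available for every $X$.
Stop $X$ at an independent exponential time and, for each level between its
initial and final values, extract the loop running from the first to the last
visit to that level. The loop at the final level is a cyclically shifted
excursion. By duality it is distributed as the rotation of the loop at the
initial level. By the Markov property the law of the latter is proportional to
the integral over all levels, and this integral is invariant under rotation, by
duality again. Since $\chi$ is a rotation of the \emph{whole} excursion followed
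by a cyclic shift, both pieces are handled at once, and their conditional
independence is never needed. The only results used without proof are the four
textbook facts (P1)--(P4) below, all of which are also used in \cite{DFL18}.

We recover the following consequences, also due to \cite{DFL18}. Here the local
time $\Gamma(\varepsilon,r)$ is the occupation density of $\varepsilon$ at level
$r$ in the infinite variation case, and the number of times $s$ such that
$\varepsilon_s=r$ otherwise. Functions of $r$ which agree almost everywhere are
identified.

\begin{cor}\label{cor:main}
Let $X$ be (sub)critical. Under $\n$, the pre-supremum and post-supremum paths
are invariant under rotation, and
\[
\big(\Gamma(\varepsilon,r),\,0\leq r\leq\varepsilon_\gamma\big)
\overset{\mathrm d}{=}
\big(\Gamma(\varepsilon,\varepsilon_\gamma-r),\,0\leq r\leq\varepsilon_\gamma\big).
\]
\end{cor}

Other time reversals of branching populations are found in \cite{AP05,DFL15}.
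Abraham and Delmas \cite{AD18} reverse the whole Brownian tree from its top, by
means of a Williams decomposition.

Section~\ref{sec:prelim} fixes the notation and lists the tools.
Theorem~\ref{th:main} and its corollary are proved in Section~\ref{sec:results}.
Section~\ref{sec:appl} recalls their meaning for branching processes, and
Section~\ref{sec:proofs} contains the proof of an elementary lemma on paths.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basic notation}
Paths are c\`adl\`ag, and path spaces carry the $\sigma$-field generated by the
lifetime and the coordinates. We write $k_t\omega\coloneqq(\omega_s,0\leq s<t)$,
and $[\omega,\omega']$ for the path $\omega$ followed by $\omega'$, with no
translation in space. We say that $\omega$ \emph{visits} $r$ at time $s$ if
$\omega_s=r$ or $\omega_{s-}=r$. Counting left limits makes this notion
symmetric in time. We set $X_{0-}\coloneqq0$. A quantity multiplied by
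$\e^{-\infty}$ is read as $0$.

\subsubsection*{Loops and their transformations}
A \emph{loop} is a c\`adl\`ag path $\ell$ on an interval $[0,V)$, with
$V<\infty$, which has a left limit at $V$. The empty loop, for which $V=0$, is
denoted by $\partial$. Any other loop is extended to $\R$ with period $V$. Its
\emph{cyclic shifts} and its \emph{rotation} are the loops with the same
lifetime defined by
\[
(\Theta_u\ell)_s\coloneqq\ell_{u+s}-\ell_u,
\qquad
(\rho\ell)_s\coloneqq-\ell_{(-s)-}.
\]
We put $\rho\partial\coloneqq\partial$. Excursions with finite lifetime are
viewed as loops, so that $\varepsilon_{0-}=\varepsilon_{V-}=0$. The two lines of
\eqref{eq:chi} then merge into
\begin{equation}\label{eq:chi-per}
\chi(\varepsilon)_s=\varepsilon_\gamma-\varepsilon_{(\gamma-s)-},\qquad s\in\R.
\end{equation}

\subsubsection*{First passages, excursions and duality}
For $x\geq0$ let $\tau_x\coloneqq\inf\{t\geq 0:X_t<-x\}$. Since there are no
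negative jumps, $I$ is continuous and $X_{\tau_x}=-x$ on $\{\tau_x<\infty\}$.
The excursions of $X-I$ are the paths
\[
\epsilon^a\coloneqq\big(X_{\tau_{a-}+s}+a,\ 0\leq s<\tau_a-\tau_{a-}\big),
\qquad\text{for $a>0$ such that }\tau_{a-}<\tau_a .
\]
We use the following facts, for which see \cite[Chapters I, II, IV and
VII]{Ber96}.

\begin{itemize}
\item[(P1)] \emph{Markov property at first passage.} On $\{\tau_x<\infty\}$, the
process $(X_{\tau_x+s}+x,s\geq0)$ has law $P$ and is independent of the past.
There is a constant $\Phi\in(0,\infty)$ such that
$E[\e^{-\tau_x}]=\e^{-\Phi x}$. In particular $\tau_{x-}=\tau_x$ a.s.\ for each
fixed $x>0$.

\item[(P2)] \emph{Compensation formula.} For measurable $H\geq0$,
\[
E\Big[\sum_{a:\,\tau_{a-}<\tau_a}H(a,k_{\tau_{a-}}X,\epsilon^a)\Big]
=\int_0^\infty\!\der a\int\n(\der\varepsilon)\,
E\big[H(a,k_{\tau_a}X,\varepsilon);\,\tau_a<\infty\big].
\]

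\item[(P3)] \emph{Markov property of $\n$.} Let $u>0$. Under $\n$ on $\{u<V\}$,
given $(\varepsilon_s,s\leq u)$ with $\varepsilon_u=y>0$, the path
$(\varepsilon_{u+s}-y,\,0\leq s<V-u)$ has the law of $k_{\tau_y}X$ under $P$.

\item[(P4)] \emph{Duality.} For each $t>0$, the paths $(X_s,0\leq s\leq t)$ and
$(X_t-X_{(t-s)-},0\leq s\leq t)$ have the same law.
\end{itemize}

We also record two simple properties of visits.

\begin{lemma}\label{lem:visits}
\textup{(i)} The set of times at which $X$ visits a given level is closed. For
every $x>0$, the first visit to $-x$ is at time
$\tau_{x-}=\inf\{t:I_t\leq-x\}$.

\textup{(ii)} For $\n$-a.e.\ $\varepsilon$, there is no visit to $0$ during
$(0,V)$.
\end{lemma}
\begin{proof}
This is checked in Section~\ref{sec:proofs}.
\end{proof}

\section{Main results}\label{sec:results}

\subsection*{Excursions shifted at a uniform time}

In this section $G$ is a non-negative measurable functional of loops with
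$G(\partial)=0$. Define a measure $\mu$ on non-empty loops by
\[
\mu(G)\coloneqq
\n\Big(\e^{-V}\int_0^V G(\Theta_u\varepsilon)\,\der u;\ V<\infty\Big).
\]

\begin{prop}\label{prop:mu}
The measure $\mu$ is invariant under rotation: $\mu(G)=\mu(G\circ\rho)$.
\end{prop}

To prove this we locate $\mu$ inside the path of $X$. Let $\zeta$ be an
exponential variable of mean $1$, independent of $X$, and let
$Z\coloneqq-X_\zeta$. Suppose that $Z>0$ and $0\leq x\leq Z$. By
Lemma~\ref{lem:visits}(i), $X$ has a first visit $g_x$ and a last visit $d_x$ to
$-x$ in $[0,\zeta]$. The \emph{loop at depth $x$} is
\[
\ell^x\coloneqq\big(X_{g_x+s}+x,\ 0\leq s<d_x-g_x\big).
\]
Note that $g_0=0$ and $d_Z=\zeta$. The next two lemmas compute the law of
$\ell^Z$ in two ways.

\begin{lemma}\label{lem:levels}
Let $M(G)\coloneqq E\big[\int_0^Z G(\ell^x)\,\der x;\,Z>0\big]$. Then
\[
M(G)=M(G\circ\rho)
\qquad\text{and}\qquad
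E\big[G(\ell^Z);\,Z>0\big]=\Phi\,M(G).
\]
\end{lemma}

\begin{proof}
By (P4), the path $\widehat X_s\coloneqq X_\zeta-X_{(\zeta-s)-}$,
$0\leq s\leq\zeta$, has the same law as $(X_s,0\leq s\leq\zeta)$. It also ends
at $-Z$, and it visits $-x$ at time $s$ if and only if $X$ visits $-(Z-x)$ at
time $\zeta-s$. Its loop at depth $x$ is therefore
\[
\big(-X_{(d_{Z-x}-s)-}-(Z-x),\ 0\leq s<d_{Z-x}-g_{Z-x}\big)=\rho\ell^{Z-x}.
\]
Integrating over $x\in[0,Z]$ gives $M(G)=M(G\circ\rho)$, while taking $x=Z$
gives
\begin{equation}\label{eq:ends}
E\big[G(\ell^Z);\,Z>0\big]=E\big[G(\rho\ell^0);\,Z>0\big].
\end{equation}

Now fix $x>0$. The event $\{Z>x\}$ is contained in $\{\tau_x<\zeta\}$, which has
probability $\e^{-\Phi x}$. Given the latter event, (P1) and the lack of memory
of $\zeta$ show that $(X_{\tau_x+s}+x,\,0\leq s\leq\zeta-\tau_x)$ is a copy of
$(X_s,0\leq s\leq\zeta)$. This copy ends below $0$ exactly when $Z>x$. In that
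case its loop at depth $0$ is $\ell^x$, because $g_x=\tau_{x-}=\tau_x$ a.s.
Hence
\[
E\big[G(\ell^x);\,Z>x\big]=\e^{-\Phi x}\,E\big[G(\ell^0);\,Z>0\big].
\]
Integrating over $x$ yields $\Phi M(G)=E[G(\ell^0);Z>0]$. Applied to
$G\circ\rho$, this shows that the right-hand side of \eqref{eq:ends} equals
$\Phi M(G\circ\rho)=\Phi M(G)$.
\end{proof}

\begin{lemma}\label{lem:vervaat}
We have $E\big[G(\ell^Z);\,Z>0\big]=\Phi^{-1}\mu(G)$.
\end{lemma}

\begin{proof}
For $x,y>0$, denote the descent of $X$ from $-x$ to $-x-y$ by
\[
D_{x,y}\coloneqq\big(X_{\tau_{x-}+s}+x,\ 0\leq s<\tau_{(x+y)-}-\tau_{x-}\big).
\]
Let $a=-I_\zeta$, so that $\tau_{a-}\leq\zeta\leq\tau_a$. If $\tau_{a-}=\tau_a$,
then $Z=a$ and $g_Z=\zeta$, so $\ell^Z=\partial$ does not contribute. Otherwise,
since $\zeta$ a.s.\ avoids the countably many endpoints of excursion intervals,
$\zeta=\tau_{a-}+u$ with $0<u<V(\epsilon^a)$. With $y=\epsilon^a_u$ we then have
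$Z=a-y$, and if $Z>0$,
\[
\ell^Z=\big[D_{a-y,y},\ k_u\epsilon^a-y\big].
\]
For given $a$ and $y$, the path $D_{a-y,y}$ is a function of $k_{\tau_{a-}}X$.
We integrate over $\zeta$, apply (P2) and substitute $a=x+y$. Writing
$y=\varepsilon_u$, we get
\begin{align*}
&E\big[G(\ell^Z);\,Z>0\big]\\
&\qquad=\int\n(\der\varepsilon)\int_0^V\der u\int_0^\infty\der x\
E\Big[\e^{-\tau_{x+y}-u}\,G\big([D_{x,y},\,k_u\varepsilon-y]\big)\Big]\\
&\qquad=\int_0^\infty\e^{-\Phi x}\der x\int\n(\der\varepsilon)\int_0^V\der u\
E\Big[\e^{-\tau_y-u}\,G\big([k_{\tau_y}X,\,k_u\varepsilon-y]\big)\Big],
\end{align*}
where the second equality is (P1) at time $\tau_x$. By (P3) we may replace
$k_{\tau_y}X$ with $(\varepsilon_{u+s}-y,\,0\leq s<V-u)$. This turns $\tau_y+u$
into $V$ and the concatenation into $\Theta_u\varepsilon$, so the last line is
$\Phi^{-1}\mu(G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
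By the two lemmas, $\mu(G)=\Phi^2M(G)=\Phi^2M(G\circ\rho)=\mu(G\circ\rho)$.
\end{proof}

\subsection*{Undoing the shift}

It remains to cut each loop open at its lowest point.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal U$ be the set of non-empty loops which visit their infimum at a
single time $m$ modulo $V$. On $\mathcal U$ define the Vervaat transform by
$\Ver(\ell)_s\coloneqq\ell_{m+s}-\inf\ell$. By Lemma~\ref{lem:visits}(ii), for
$\n$-a.e.\ $\varepsilon$ with $V<\infty$ and for all $u$,
\begin{equation}\label{eq:ver1}
\Theta_u\varepsilon\in\mathcal U
\qquad\text{and}\qquad
\Ver(\Theta_u\varepsilon)=\varepsilon .
\end{equation}
Thus $\mu$ is carried by $\mathcal U$. By Proposition~\ref{prop:mu}, the loop
\[
(\rho\Theta_u\varepsilon)_s=\varepsilon_u-\varepsilon_{(u-s)-}
\]
also lies in $\mathcal U$ for almost every $(\varepsilon,u)$. Its infimum is
$\varepsilon_u-\varepsilon_\gamma$, which is its left limit at time $u-\gamma$.
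So $m=u-\gamma$ modulo $V$, and by \eqref{eq:chi-per},
\begin{equation}\label{eq:ver2}
\Ver(\rho\Theta_u\varepsilon)_s=\varepsilon_\gamma-\varepsilon_{(\gamma-s)-}
=\chi(\varepsilon)_s .
\end{equation}
Take $G\coloneqq V^{-1}\e^{V}F\circ\Ver$ on $\mathcal U$, and $G\coloneqq0$
elsewhere. Then $\mu(G)=\n(F;V<\infty)$ by \eqref{eq:ver1}, and
$\mu(G\circ\rho)=\n(F\circ\chi;V<\infty)$ by \eqref{eq:ver2}. These are equal by
Proposition~\ref{prop:mu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:chi-per} and Lemma~\ref{lem:visits}(ii), the supremum of
$\chi(\varepsilon)$ is $\varepsilon_\gamma$, and it is attained only at time
$\gamma$. The pre-supremum and post-supremum paths of $\chi(\varepsilon)$ are
therefore the rotations of those of $\varepsilon$. Moreover $s\mapsto\gamma-s$
is a bijection of $\R/V\mathbb Z$ which preserves Lebesgue measure, and
$\varepsilon$ has countably many jumps. Hence, with either definition of local
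time, $\Gamma(\chi(\varepsilon),r)=\Gamma(\varepsilon,\varepsilon_\gamma-r)$ for
a.e.\ $r$. Both assertions now follow from Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
We did not assume that $\varepsilon$ attains its supremum only once. This
classical fact comes out of the proof, since
$\rho\Theta_u\varepsilon\in\mathcal U$. The proof of Lemma~\ref{lem:levels} also
shows that $\ell^0$ is invariant under rotation. This is akin to the reversal of
excursions from a point for Markov processes in duality \cite{GS81}. The
integration over levels lets us do without that theory.
\end{remark}

\section{Applications}\label{sec:appl}

We briefly recall how the two reversal properties of branching processes
obtained in \cite{DFL18} follow from Corollary~\ref{cor:main}.

\subsection{The Feller diffusion}
Let $X$ be a Brownian motion. By the second Ray--Knight theorem
\cite[Chapter~XI]{RY91}, the continuous version of $\Gamma(\varepsilon,\cdot)$
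under $\n$ is, up to normalization, the excursion away from $0$ of the critical
Feller diffusion. Its extinction time is $\varepsilon_\gamma$. This excursion
thus has the same distribution when read backward from extinction.

\subsection{Splitting trees and Crump--Mode--Jagers processes}
Let $\Pi$ be a measure on $(0,\infty)$ with mass $b\in(0,\infty)$ and
$\int r\,\Pi(\der r)\leq1$. Consider a population founded by one newborn, in
which individuals have independent lifetimes of law $\Pi/b$ and give birth at
rate $b$ while alive. Let $\xi$ be the right-continuous population size and $T$
the extinction time. Take for $X$ the compound Poisson process with L\'evy
measure $\Pi$, with a drift $-1$ added. By \cite{Lam10}, the contour of the
family tree has law $\n/b$, height $T$ and local time $\xi$.
Corollary~\ref{cor:main} gives
\[
\big(\xi_{(T-r)-},\,0\leq r<T\big)\overset{\mathrm d}{=}
\big(\xi_r,\,0\leq r<T\big).
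\]

\section{Remaining proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:visits}]
(i) If $s_n\to s$, every limit point of $(X_{s_n})$ or of $(X_{s_n-})$ is $X_s$
or $X_{s-}$. So the set of visits to a level is closed, and on a compact
interval $X$ visits its infimum. Let $\sigma\coloneqq\inf\{t:I_t\leq-x\}$. Since
$I$ is continuous and non-increasing, $\sigma=\tau_{x-}$. For $s<\sigma$, both
$X_s$ and $X_{s-}$ are at least $I_s>-x$, so there is no visit to $-x$ before
$\sigma$. If $\sigma<\infty$, then $I_\sigma=-x$ is visited during $[0,\sigma]$,
necessarily at time $\sigma$.

(ii) Let $y>0$. By (i), and because $\tau_{y-}=\tau_y$ a.s., the path
$k_{\tau_y}X$ a.s.\ does not visit $-y$ during $[0,\tau_y)$. By (P3), for each
rational $u>0$, $\n$-a.e.\ excursion with $V>u$ has no visit to $0$ during
$[u,V)$. These intervals cover $(0,V)$.
\end{proof}

\end{document}
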